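# A short proof of Chan's theorem on hyperelliptic metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved that a metric graph without leaves has a divisor of degree 2 and rank 1 if and only if it has an involution whose quotient is a tree. She also characterized these graphs by harmonic morphisms of degree 2. We give a short, self-contained proof of the full theorem. A single identity for the inner product of integer chains shows both that the involution is an isometry and that its quotient is a tree. Graphs with and without bridges are treated together.

## 1. Introduction

Throughout, $\Gamma$ is a compact connected metric graph in which every point has valence at least 2. As in [C], we exclude the circle, which has no canonical model. We prove the main theorem of [C], stated there as Theorems 1.3 and 3.13. The definitions are recalled in Section 2.

**Theorem (Chan).** *Let $(G,l)$ be the canonical loopless model of $\Gamma$. The following are equivalent.*

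(i) *$\Gamma$ is hyperelliptic, that is, it has a divisor of degree 2 and rank 1.*

(ii) *There is an involution $i$ of $(G,l)$ such that $G/i$ is a tree.*

(iii) *There is a nondegenerate harmonic morphism of degree 2 from $G$ to a tree, or $|V(G)|=2$.*

### Previous work

Baker and Norine proved the analogue for 2-edge-connected graphs without edge lengths [BN, Theorem 5.12]. As Chan notes, one part of the metric statement also appears in [HMY, Proposition 45]. The simplest proof of the full theorem that I know is Chan's own. Later papers, such as [L], [MeZ] and [MT], quote the result from [C].

The hard implication is (i)⇒(ii). Chan first treats bridgeless graphs. She classifies the slopes of functions with two zeros and two poles (Lemma 3.1), and proves that the involution is an isometry by a case analysis of descending paths (Claim 3.3). Three further claims show that the quotient is a tree (Claims 3.4–3.6). She then handles bridges by contracting them, using the invariance of rank under contraction, and lifting the involution back (3.10–3.13).

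### What is new

The theorem is not new; the proof of (i)⇒(ii) is. Write $x'$ for the point paired with $x$ by the divisor. Let $\gamma$ be a path from $x$ to $y$, and let $f$ be a rational function realizing the equivalence $x+x'\sim y+y'$. The key observation is that

$$\gamma^*=\nabla f-\gamma$$

is an integer chain from $x'$ to $y'$ with **the same $L^2$-norm as $\gamma$**. This takes one line to check.

- Taking $\gamma$ to be a shortest path shows that $x\mapsto x'$ is an isometry.
- Taking $\gamma$ to be a short segment shows that the quotient is a tree.

No bound on slopes and no analysis of descending paths is needed. The identity also holds across bridges, so the contraction step, the invariance of rank and the lifting step all disappear. In their place is one short lemma on cut points, which lets us define $x'$ directly on $\Gamma$.

The proof quotes no outside result. In particular, it does not use Riemann–Roch, reduced divisors, rank-determining sets or the Abel–Jacobi theorem.

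### Borrowed ideas

Defining $x'$ by $x+x'\sim D$, and examining the set where a function is maximal, come from [BN] and [C]. For bridgeless graphs, Lemma 2 below corresponds to [C, Lemma 3.10], which is proved there after the involution has been built. The inner product on chains is the standard one from the theory of graph Jacobians [BHN, MiZ, BF]. The two easy implications, in Section 4, follow the approach of [BN] and [C].

## 2. Definitions

These are the definitions of [C], together with standard notation for chains.

**Models.** A *model* of $\Gamma$ is a finite graph with positive edge lengths whose realization is $\Gamma$. We write $d$ for the path metric. The vertices of the *canonical loopless model* $(G,l)$ are the points of valence at least 3 and the midpoints of the resulting loops. Every isometry of $\Gamma$ preserves this set, and so induces a length-preserving automorphism of $G$. A *cut point* is a point $b$ such that $\Gamma\setminus\{b\}$ is disconnected.

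**Divisors.** A *divisor* is a finite integer combination of points of $\Gamma$. Its *degree* is the sum of its coefficients, and it is *effective* if they are all nonnegative. A *rational function* is a continuous function $f:\Gamma\to\mathbb R$ with finitely many linear pieces, all of integer slope. The coefficient of $\operatorname{div}f$ at a point is the sum of the outgoing slopes of $f$ there. We write $E\sim F$ if $E-F=\operatorname{div}f$ for some $f$.

A divisor $D$ has *rank* at least $k$ if $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $k$. Thus a divisor $D$ of degree 2 has rank at least 1 exactly when every point $x$ admits a point $y$ with $D\sim x+y$.

**Quotients.** An *involution* of $(G,l)$ is a length-preserving automorphism $i$ with $i^2=\mathrm{id}$. The vertices of $G/i$ are the orbits $[v]$ of vertices. Its edges are the orbits $[e]$ of those edges whose two ends lie in different orbits. For $i\ne\mathrm{id}$, the edge $[e]$ has length $l(e)$ if $ie\ne e$, and $2l(e)$ if $ie=e$.

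**Harmonic morphisms.** Let $T$ be a tree with edge lengths. A *morphism* $\varphi:G\to T$ sends vertices to vertices. Each edge $e=uv$ is of one of two kinds.

- It is *vertical*: it is sent to the vertex $\varphi(u)=\varphi(v)$.
- It is *horizontal*: it is sent linearly onto an edge joining $\varphi(u)$ and $\varphi(v)$, and is stretched by a positive integer factor $\mu(e)$.

The morphism is *harmonic* if, for each vertex $v$, the number

$$m(v)=\sum_{e\ni v,\ \varphi(e)=\varepsilon}\mu(e)$$

is the same for all edges $\varepsilon$ at $\varphi(v)$. It is *nondegenerate* if $m(v)>0$ for all $v$. It has *degree 2* if $T$ has an edge and $\sum_{\varphi(e)=\varepsilon}\mu(e)=2$ for every edge $\varepsilon$ of $T$.

**Chains.** A *chain* is a finite integer combination of oriented segments of $\Gamma$, taken up to subdivision, where reversing a segment changes its sign. The boundary of a segment from $u$ to $v$ is $\partial[u,v]=v-u$.

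Any two chains can be written as $a=\sum a_e e$ and $c=\sum c_e e$ over the oriented edges of a common model. Put

$$\langle a,c\rangle=\sum_e a_e\,c_e\,l(e),\qquad \|a\|^2=\langle a,a\rangle .$$

This does not depend on the model. If $\gamma$ is a simple path, then $\|\gamma\|^2$ is its length.

For a rational function $f$, let $\nabla f$ be the chain whose coefficient on each linear piece is the slope of $f$ there. Extend $f$ linearly to divisors. Directly from the definitions,

$$\partial\nabla f=-\operatorname{div}f,\qquad\quad \langle\nabla f,a\rangle=f(\partial a).\tag{1}$$

In particular, $\operatorname{div}f$ has degree 0. We also use three elementary facts about a chain $a$.

- **(A)** The support of $a$ has total length at most $\|a\|^2$, since the coefficients are integers.
- **(B)** If $\partial a=v-u\ne0$, then the support contains a path from $u$ to $v$, since $\partial a$ has degree 0 on each component of the support.
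- **(C)** If $\partial a=0$ and $a\neq0$, then the support contains a cycle, since it has no leaf.

## 3. Proof of (i)⇒(ii)

We begin with two lemmas on cut points.

**Lemma 1.** *Let $E$ be an effective divisor in which no cut point has coefficient 1. Let $f$ be a nonconstant rational function with $E+\operatorname{div}f\ge0$. Then the set $M$ where $f$ is maximal contains at least two points of $E$, counted with multiplicity.*

*In particular, a point that is not a cut point is equivalent to no other point.*

*Proof.* Call a direction at a point of $M$ an *exit* if it leaves $M$. There is at least one exit, since $\Gamma$ is connected. The slope of $f$ is at most $-1$ along an exit, and is 0 along every other direction at a point of $M$. Hence there are at most $E(p)$ exits at each $p\in M$.

If the conclusion fails, there is therefore exactly one exit, at a point $b$ with $E(b)=1$. As $b$ has valence at least 2, some direction at $b$ stays in $M$. So $M\setminus\{b\}$ and $\Gamma\setminus M$ are both nonempty and open. This makes $b$ a cut point, a contradiction.

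For the last assertion, take $E$ to be the given point. ∎

For any point $b$, each component $U$ of $\Gamma\setminus\{b\}$ contains a point that is not a cut point. Indeed, choose $p\in U$ as far from $b$ as possible. A shortest path from $b$ to any point other than $p$ avoids $p$, so $\Gamma\setminus\{p\}$ is connected.

For the rest of this section, fix a divisor $D$ of degree 2 and rank 1.

**Lemma 2.** *If $b$ is a cut point, then $D\sim2b$.*

*Proof.* Write $D\sim b+y$, and let $U$ be a component of $\Gamma\setminus\{b\}$ that does not contain $y$. Let $r:\Gamma\to\Gamma$ fix $U$ pointwise and send every other point to $b$. For any rational function $f$ we have $r(\operatorname{div}f)=\operatorname{div}(f\circ r)$, because the two sides agree away from $b$ and both have degree 0. So $r$ preserves equivalence.

Choose a non-cut point $p\in U$ and write $D\sim p+q$. Applying $r$ to $b+y\sim p+q$ gives $2b\sim p+r(q)$. By Lemma 1 we have $p\not\sim b$, so $r(q)\ne b$. Hence $r(q)=q$, and $2b\sim p+q\sim D$. ∎

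### Step 1. The involution

Call an effective divisor equivalent to $D$ a *pair* if no cut point has coefficient 1 in it.

Every point $x$ lies in a pair. To see this, write $D\sim x+y$. If neither point is a cut point, then $x+y$ is a pair. Otherwise Lemma 2 gives $x\sim y$, and so $2x$ is a pair.

Let $E\ne F$ be pairs, and write $F=E+\operatorname{div}g$. Apply Lemma 1 to $(E,g)$ and to $(F,-g)$. It shows that $g$ is maximal at both points of $E$ and minimal at both points of $F$. In particular, distinct pairs are disjoint.

Thus each point $x$ lies in exactly one pair $x+x'$, and $i(x)=x'$ defines an involution of the set $\Gamma$. Moreover, for any two points $x,y$ there is a rational function $f$ with

$$\partial\nabla f=(y+y')-(x+x'),\qquad f(x)=f(x'),\qquad f(y)=f(y').\tag{2}$$

If the two pairs coincide, take $f=0$. Otherwise take $f=-g$, with $E=x+x'$ and $F=y+y'$ above.

### Step 2. The involution is an isometry

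Let $\gamma$ be a simple path from $x$ to $y$. Take $f$ as in (2), and put $\gamma^*=\nabla f-\gamma$. Then $\partial\gamma^*=y'-x'$. Since $\gamma^*+\gamma=\nabla f$, equations (1) and (2) give

$$\|\gamma^*\|^2-\|\gamma\|^2=\langle\nabla f,\ \gamma^*-\gamma\rangle=f(y')-f(x')-f(y)+f(x)=0.\tag{3}$$

Now let $\gamma$ be a shortest path. By (A), (B) and (3),

$$d(x',y')\le\|\gamma^*\|^2=\|\gamma\|^2=d(x,y).$$

The same argument applied to $x',y'$ gives the reverse inequality. So $i$ is an isometry, and it induces an involution of $(G,l)$.

### Step 3. The quotient is a tree

The graph $G/i$ is connected, so it suffices to show that none of its edges $[e]$ lies on a cycle.

Let $\gamma=[x,y]$ be a segment of $e$ whose length is positive and less than half the length of every cycle of $\Gamma$. Take $f$ and $\gamma^*$ as in Step 2. The chain $\gamma^*-i\gamma$ has zero boundary. By (A) and (3), its support has length at most $2\|\gamma\|^2$, which is too short to contain a cycle. So $\gamma^*=i\gamma$ by (C), that is,

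$$\nabla f=\gamma+i\gamma .\tag{4}$$

The right side of (4) is $i$-invariant, so $f\circ i-f$ is constant. It vanishes at $x$, so $f\circ i=f$. Hence $f$ defines a function on the vertices of $G/i$.

By (4), $f$ is constant on every edge of $G$ other than $e$ and $ie$. The ends of $e$ lie in different orbits, so $i$ does not reverse $e$. Therefore $f$ changes along $e$ by $\|\gamma\|^2$ if $ie\ne e$, and by $2\|\gamma\|^2$ if $ie=e$.

Thus $[e]$ is the only edge of $G/i$ whose ends have different values of $f$. It follows that $[e]$ lies on no cycle. This proves (ii). ∎

## 4. The remaining implications

### (ii)⇒(iii)

Since $G$ has no leaves, it is not a tree, and so $i\ne\mathrm{id}$. If $G/i$ is a single vertex, then $V(G)$ is a single orbit. As $G$ is loopless and has an edge, this gives $|V(G)|=2$.

Otherwise, consider the quotient morphism $G\to G/i$, which collapses the edges whose ends lie in one orbit. Over each edge $[e]$ lie either two edges with $\mu=1$ or one edge with $\mu=2$. So the total weight over $[e]$ is 2.

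Let $v$ be a vertex and $[e]$ an edge at $[v]$. If $iv=v$, then every edge over $[e]$ contains $v$, and $m(v)=2$. If $iv\ne v$, then $i$ exchanges the edges over $[e]$ at $v$ with those at $iv$, and $m(v)=1$. Neither value depends on $[e]$. So the morphism is harmonic, nondegenerate and of degree 2. ∎

### (iii)⇒(i)

Let $p$ be a point on an edge $uv$, and let $\bar p$ be its mirror image in the midpoint of that edge. Then

$$u+v\sim p+\bar p.\tag{5}$$

Indeed, by symmetry we may assume that $p$ lies in the half of the edge containing $u$. Then $[u,p]+[v,\bar p]$ is the gradient of a rational function that vanishes outside the edge, and (1) applies.

If $V(G)=\{u,v\}$, then every edge joins $u$ to $v$. So $D=u+v$ has rank at least 1 by (5).

Otherwise, let $\varphi:G\to T$ be as in (iii). For a point $t$ on a closed edge $\varepsilon$ of $T$, put

$$F_t=\sum_{\varphi(e)=\varepsilon}\mu(e)\,t_e,$$

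where $t_e$ is the point of $e$ over $t$. This is an effective divisor of degree 2. If $t$ is a vertex, harmonicity gives $F_t=\sum_{\varphi(v)=t}m(v)\,v$, so $F_t$ does not depend on the choice of $\varepsilon$.

Let $s$ and $t$ lie on one edge of $T$. Since $T$ is a tree, some continuous function $g$ on $T$ has slope 1 on $[s,t]$ and slope 0 elsewhere. Then $\partial\nabla(g\circ\varphi)=F_t-F_s$. As $T$ is connected, all the $F_t$ are equivalent to a single divisor $D$.

Every point of a horizontal edge lies in some $F_t$. If $uv$ is a vertical edge, then nondegeneracy forces $F_{\varphi(u)}=u+v$, and (5) applies to every point of that edge. So $D$ has rank at least 1 in this case too.

Finally, in either case, suppose that $D$ had rank at least 2. Then $2p\sim D\sim p+q$, and hence $p\sim q$, for all points $p$ and $q$. Taking $p$ to be a non-cut point contradicts Lemma 1. So $D$ has rank exactly 1, and the theorem is proved. ∎
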